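\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\def\C{{\mathbb C}}
\def\Ok{{\mathcal O}}
\def\E{{\mathcal E}}
\def\D{{\mathcal D}}
\def\F{{\mathcal F}}
\def\G{{\mathcal G}}
\def\I{{\mathcal I}}
\def\J{{\mathcal J}}
\def\K{{\mathcal K}}
\def\Lk{{\mathcal L}}
\def\M{{\mathcal M}}
\def\N{{\mathcal N}}
\def\T{{\mathcal T}}
\def\U{{\mathcal U}}
\def\V{{\mathcal V}}
\def\dbar{\bar\partial}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{An intrinsic pointwise norm on an arbitrary analytic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Andersson has defined a pointwise norm on a non-reduced space of pure dimension, which is intrinsic where the underlying reduced space is smooth. We construct a norm that is intrinsic at every point of an arbitrary analytic space and agrees with his on the regular part. It induces the canonical Fr\'echet topology, and it detects which functions have extensions of polynomial growth to a bounded pseudoconvex domain. In pure dimension we also prove a completeness theorem for smooth $(0,q)$-forms.
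\end{abstract}

\maketitle

\section{Introduction}

Since the work of Ehrenpreis and Palamodov it has been known that a function on a non-reduced space can be described by finitely many differential operators, the Noetherian operators, see, e.g., \cite{Pa1,Ob,Bj}. Such operators have been used to state Brian\c con-Skoda theorems in the presence of nilpotents, \cite{Sz,CJ}. For subspaces defined by multiplier ideals there are also $L^2$-norms and extension theorems, \cite{De,CDM}.

Noetherian operators are far from unique. For a space $X$ of pure dimension with underlying reduced space $Z$, Andersson, \cite{A1}, singled out an intrinsic coherent sheaf of them over $Z_{reg}$, and thereby a pointwise norm. He extended the sheaf locally across $Z_{sing}$ by a construction that involves several choices, and left open whether the result is invariant. He then proved that $\Ok(X)$ is complete with respect to the norm. The later applications to extension problems, \cite{A2}, and to the $\dbar$-equation, \cite{AL2}, assume that $Z$ is smooth.

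In this paper we give a construction that is intrinsic also at singular points, and we remove the assumption of pure dimension.

\smallskip
Assume first that $X$ has pure dimension $n$, and that it is locally defined by an ideal sheaf $\J$ in $\U\subset\C^N_\zeta$. A \emph{Noetherian operator} is a mapping $\Lk\colon\Ok_X\to\Ok_Z$ induced by a holomorphic differential operator in $\U$ that takes $\J$ into the ideal $\J_Z$ of $Z$. Each matrix $a\in\C^{n\times N}$ gives a projection $\pi_a(\zeta)=a\zeta$. Consider a polynomial
\begin{equation}\label{family}
P(a)=\sum_\gamma a^\gamma\Lk_\gamma
\end{equation}
whose coefficients are germs of Noetherian operators. We call $P$ \emph{admissible} if, for each $a$, the operator $P(a)$ commutes with multiplication by the components of $\pi_a$. Let $\N_X$ be the $\Ok_Z$-module generated by the coefficients of all admissible polynomials. Given local generators $\Lk_1,\ldots,\Lk_m$ of $\N_X$ we put
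\begin{equation}\label{norm}
|\phi|_X^2=|\Lk_1\phi|^2+\cdots+|\Lk_m\phi|^2,
\end{equation}
and we patch by a partition of unity. A general $X$ is the union of canonical subspaces $X_d$ of pure dimension $d$, with reductions $Z_d$, see Section~\ref{mixed}. We then let
\begin{equation}\label{norm2}
|\phi|_X^2=\sum_d|\phi|_{X_d}^2,
\end{equation}
where $|\phi|_{X_d}$ is set to $0$ outside $Z_d$. Here is our main result.

\begin{thm}\label{main}
(i) If $X$ has pure dimension, then $\N_X$ is coherent and independent of the embedding on all of $Z$. On $Z_{reg}$ it is equal to the sheaf in \cite{A1}.

\smallskip\noindent
(ii) For an arbitrary analytic space $X$ the norm $|\cdot|_X$ is, up to equivalence on compact sets, independent of all choices and compatible with biholomorphisms and with restriction to open sets. Moreover, $|\phi|_X$ vanishes on an open set only if $\phi$ does. If $X$ is reduced, then $|\phi|_X$ is equivalent to $|\phi|$.
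\end{thm}

In pure dimension $|\cdot|_X$ is, near every point, the smallest norm that dominates the norms along the fibers of generic projections, see Theorem~\ref{thmN}. On $Z_{reg}$ it is also the smallest norm with two simple invariance properties, see Proposition~\ref{minimal}.

\begin{thm}\label{complete}
Let $X$ be any analytic space. The topology on $\Ok(X)$ of uniform convergence on compact sets with respect to $|\cdot|_X$ is the canonical Fr\'echet topology; in particular it is complete.

More precisely, let $0<p\le\infty$ and let $A_d\supset(Z_d)_{sing}$ be nowhere dense analytic subsets of $Z_d$. Assume that $\phi_j\in\Ok(X)$ and that, for each $d$, $|\phi_j-\phi_l|_{X_d}\to0$ in $L^p_{loc}(Z_d\setminus A_d)$ when $j,l\to\infty$. Then $\phi_j$ converges in the canonical topology.
\end{thm}

Since only regular points enter in the hypothesis, this contains \cite[Theorem~1.1]{A1}, whichever extension across $Z_{sing}$ is used there. We also have a quantitative version, with no assumption on $X$ or on how it meets the boundary.

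\begin{thm}\label{growth}
Let $X$ be any closed subspace of a pseudoconvex set $\U\subset\C^N$ and let $K\subset\U$ be compact. There are constants $\kappa$ and $C_s$, $s\ge0$, with the following property. Let $D\subset K$ be open and pseudoconvex and let $\delta$ be the distance to $\partial D$. Then each $\phi\in\Ok(X\cap D)$ with $|\phi|_X\le\delta^{-s}$ has an extension $\Phi\in\Ok(D)$ with $|\Phi|\le C_s\delta^{-s-\kappa}$.
\end{thm}

Together with Cauchy's estimates this shows that $\phi$ has an extension of polynomial growth if and only if $|\phi|_X$ has polynomial growth. A loss $\kappa$ that depends on $X$ is unavoidable, see Remark~\ref{loss}; we do not determine its best value.

The sheaves $\E_X^{0,q}$ of smooth forms are defined in \cite{AL1} when $X$ has pure dimension. A sequence of such forms is said to converge if locally it has representatives in $\U$ that converge with all derivatives. The completeness theorem extends to this setting.

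\begin{thm}\label{smooth}
Assume that $X$ has pure dimension. A sequence $\phi_j$ of smooth $(0,q)$-forms converges in $\E_X^{0,q}$ if and only if $\Lk\phi_j$ converges in $\E_Z^{0,q}$ for each local section $\Lk$ of $\N_X$.
\end{thm}

\begin{remark}
The idea of combining finitely many generic projections is due to Andersson, who used submersions onto a smooth $Z$. We do not claim that the particular extensions in \cite[Section~6]{A1} coincide with $\N_X$. Noetherian operators that are linear over a fixed Noether normalization are classical, see, e.g., \cite{Ob}. The use of non-canonical Noetherian operators to describe a coherent sheaf and its topology goes back to Palamodov, \cite{Pa1,Pa2}; the point of Theorem~\ref{complete} is that the intrinsic norm suffices. Cohomology with polynomial bounds is due to Narasimhan, \cite{Na}, and Siu, \cite{Si}. We follow their method in the proof of Theorem~\ref{growth}, where the additional step is Lemma~\ref{smoothext}.
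\end{remark}

The paper is organized as follows. In Section~\ref{basic} we compute the norm on a hypersurface, and Section~\ref{prel} contains background material. The sheaf $\N_X$ is studied in Section~\ref{sheaf}, and Section~\ref{example} shows why the projections must be generic. The proof of Theorem~\ref{main} is completed in Section~\ref{mixed}. Theorems~\ref{complete}, \ref{growth} and \ref{smooth} are proved in the last three sections.

\section{A basic example}\label{basic}

Let $X$ be the hypersurface in $\U\subset\C^{n+1}$, $n\ge1$, defined by $f_1^{m_1+1}\cdots f_r^{m_r+1}$, where $f_1\cdots f_r$ generates $\J_Z$. We allow $Z$ to have arbitrary singularities. Put
$$
F_j=\prod_{i:\,m_i<j}f_i .
$$
Then $F_{|\alpha|}\partial^\alpha$ is Noetherian, since on $\{f_i=0\}$ either $F_{|\alpha|}$ vanishes or $|\alpha|\le m_i$.

Let $v(a)$ be the vector of signed maximal minors of $a$, so that $av(a)=0$. The derivative $\partial_{v(a)}$ commutes with $\pi_a$, and thus $F_j\partial_{v(a)}^j$ is admissible. Every vector is of the form $v(a)$, and the powers $\partial_v^j$ span the derivatives of order $j$. Hence all $F_{|\alpha|}\partial^\alpha$ belong to $\N_X$.

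Conversely, let $P$ be admissible and consider a regular point of $Z$ where $f_i=0$. For generic $a$ the vector $v=v(a)$ is transversal to $Z$ there, and $P(a)=\sum_{j\le l}c_j\partial_v^j$. If $l>m_i$, then applying $P(a)$ to $f_i^l$ shows that $c_l=0$. So $P(a)$ has order at most $m_i$ near this point, and by interpolation so have the coefficients of $P$. Thus if $\sum c_\alpha\partial^\alpha$ is in $\N_X$, then $F_{|\alpha|}$ divides $c_\alpha$. We conclude that
$$
|\phi|_X^2\sim\sum_{|\alpha|\le\max m_i}|F_{|\alpha|}\,\partial^\alpha\phi|^2 .
$$

\section{Some preliminaries}\label{prel}

All spaces are second countable. That $X$ has pure dimension $n$ means that the support of each nonzero germ in $\Ok_X$ has dimension $n$, so embedded components are excluded. Capital letters $\Phi,\Psi$ denote representatives in $\U$ of $\phi,\psi$. The symbols $\lesssim$ and $\sim$ refer to estimates that hold locally, with constants independent of $\phi$.

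\subsection{Coherent sheaves}\label{coh}
An increasing sequence of coherent subsheaves of a coherent sheaf is locally stationary, \cite[Ch.~5]{GR2}.

The sections of a coherent sheaf carry a canonical Fr\'echet topology, \cite[Ch.~V]{GR1}. A sequence in $\Ok(X)$ converges in this topology if and only if locally it has uniformly convergent representatives. The sections of a coherent subsheaf form a closed subspace. Hence an injective morphism of coherent sheaves induces a closed topological embedding of the spaces of sections.

We need two theorems of Malgrange, \cite[Ch.~VI]{Ma}. The sheaf $\E$ of smooth functions on $\C^N$ is flat over $\Ok$. If $f$ is a holomorphic matrix in an open set $\V$, then multiplication by $f$ on tuples of functions in $\E(\V)$ has closed range.

\subsection{Noetherian operators}
Let $\D^k$ be the sheaf of Noetherian operators of order at most $k$. By the chain rule it does not depend on the embedding. Given an embedding, each section has a unique representation $\Lk=\sum_{|\alpha|\le k}c_\alpha\partial^\alpha$ with $c_\alpha$ in $\Ok_Z$.

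We can multiply $\Lk$ from the left by $\Ok_Z$ and from the right by $\Ok_X$, and all these multiplications commute. For $\psi$ in $\Ok_X$ let
$$
(\ad_\psi\Lk)\phi=\Lk(\psi\phi)-\psi\Lk\phi .
$$
On the symbol $\sum c_\alpha\xi^\alpha$ the operation $\ad_{\zeta_j}$ acts as $\partial/\partial\xi_j$, and Leibniz' rule reads
\begin{equation}\label{leibniz}
\ad_\psi=\sum_{0<|\beta|\le k}\frac{\partial^\beta\Psi}{\beta!}\ad_\zeta^\beta\quad\text{on }\D^k.
\end{equation}
By the same rule, $\sum c_\alpha\partial^\alpha$ is Noetherian if and only if it and its iterated commutators with the $\zeta_j$ annihilate, along $Z$, a set of generators of $\J$. These are finitely many $\Ok_Z$-linear equations in the $c_\alpha$, so $\D^k$ is a coherent $\Ok_Z$-module.

\subsection{Operators along the fibers of a projection}\label{fiber}
Let $X$ have pure dimension $n$ and fix, locally, $k$ such that $\J_Z^{k+1}\subset\J$. For a tuple $\pi=(\pi_1,\ldots,\pi_n)$ in $\Ok_X$, let $\N_{X,\pi}$ be the sheaf of Noetherian operators that are annihilated by all $\ad_{\pi_i}$. If $(z,w)$ are coordinates in $\U$ and $\pi=z$, these are the Noetherian operators that contain only derivatives with respect to $w$. They commute with all functions of $z$.

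Let $Z_\pi$ be the set of points in $Z_{reg}$ where $\pi|_Z$ is locally biholomorphic. At such a point we can choose coordinates $(z,w)$ and a multiindex $M$ such that
\begin{equation}\label{adapted}
\pi=z,\quad Z=\{w=0\},\quad \I:=\langle w_1^{M_1+1},\ldots,w_{N-n}^{M_{N-n}+1}\rangle\subset\J .
\end{equation}
Then $\Ok_X$ is a finitely generated $\Ok_Z$-module via $\pi$, and it is torsion free since $X$ has pure dimension.

\begin{lma}\label{local}
At a point in $Z_\pi$ the module $\N_{X,\pi}$ is the dual of the $\Ok_Z$-module $\Ok_X$. It is contained in $\D^k$ and consists of the operators
\begin{equation}\label{residue}
\phi\mapsto\frac1{M!}\partial_w^M(g\Phi)\big|_{w=0},\qquad g\J\subset\I .
\end{equation}
\end{lma}

\begin{proof}
Each element of $\N_{X,\pi}$ is $\Ok_Z$-linear. Conversely, by Taylor's formula an $\Ok_Z$-linear $\Lk\colon\Ok_X\to\Ok_Z$ equals $\sum_{m\le M}c_m\partial_w^m/m!$, where $c_m=\Lk(w^m)$ vanishes for $|m|>k$. This is the operator in \eqref{residue} with $g=\sum c_mw^{M-m}$. For any $g$, that operator takes $w^\gamma\Phi$ to the coefficient of $w^{M-\gamma}$ in $g\Phi$. Hence it annihilates $\J$ if and only if $g\J\subset\I$.
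\end{proof}

The operators \eqref{residue} are precisely those that \cite[Section~4]{A1} obtains from Coleff-Herrera currents and the submersion $\pi$. Thus the stalk of Andersson's sheaf at $x\in Z_{reg}$ is the sum of all $\N_{X,\pi}$ with $x\in Z_\pi$.

If $\pi|_Z$ has discrete fibers, then $Z\setminus Z_\pi$ is a nowhere dense analytic set. By continuity $\N_{X,\pi}\subset\D^k$ everywhere. It is then the kernel of a morphism $\D^k\to(\D^k)^n$ and hence coherent.

\section{The sheaf $\N_X$}\label{sheaf}

In this section $X$ has pure dimension $n$, and $k$ is as in Section~\ref{fiber}.

\begin{thm}\label{thmN}
(i) The sheaf $\N_X$ is a coherent submodule of $\D^k$ that does not depend on the embedding.

\smallskip\noindent
(ii) At a point $x\in Z_{reg}$ it is the sum of all $\N_{X,\pi}$ such that $x\in Z_\pi$.

\smallskip\noindent
(iii) Given any $x\in Z$ and an embedding, there is a proper analytic subset $E\subset\C^{n\times N}$ such that, for each $a\notin E$, the mapping $\pi_a|_Z$ is finite at $x$ and $\N_{X,\pi_a}\subset\N_X$ near $x$. Each Zariski dense set of matrices outside $E$ contains finitely many $a^\ell$ such that $\N_X=\sum_\ell\N_{X,\pi_{a^\ell}}$ near $x$.
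\end{thm}

The polynomial \eqref{family} is admissible if and only if
\begin{equation}\label{theta}
\theta_iP=0,\quad i=1,\ldots,n,\qquad\text{where }\ \theta_i=\sum_ja_{ij}\ad_{\zeta_j}.
\end{equation}
We will repeatedly use that the coefficients of a polynomial are $\C$-linear combinations of finitely many of its values on any given Zariski dense set.

\subsection{Proof of Theorem~\ref{thmN}~(i)}
A given regular point lies in $Z_{\pi_a}$ for a Zariski dense set of $a$. By Lemma~\ref{local} the coefficients of an admissible polynomial therefore have order at most $k$ on $Z_{reg}$, and hence everywhere. For polynomials of degree at most $e$, \eqref{theta} is a finite $\Ok_Z$-linear system for the coefficients in $\D^k$. The coefficients of its solutions thus generate a coherent subsheaf of $\D^k$. These subsheaves increase with $e$, so their union $\N_X$ is coherent.

An embedding is given by a tuple $\zeta$ of functions on $X$, and two embeddings $\zeta,\zeta'$ can both be compared with $(\zeta,\zeta')$. It is therefore enough to show that $\N_{X,x}$ is unchanged when one function $\psi$ is added to $\zeta$.

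Let $R$ be the commutative ring of endomorphisms of $\D^k_x$ generated by the left and right multiplications. Then $\theta_i\in R[a]$, and the solutions of \eqref{theta} form an $R[a]$-module. Hence $\N_{X,x}$ is the smallest $R$-submodule $\M\subset\D^k_x$ such that $\M[a]$ contains all solutions. Let $b=(b_1,\ldots,b_n)$ be new variables. Since $\theta_i$ does not contain $b$, we get the same $\M$ if we require that $\M[a,b]$ contains all solutions in $\D^k_x[a,b]$.

By \eqref{leibniz} we have $\ad_\psi=\sum_jH_j\ad_{\zeta_j}$ with $H_j\in R$. The equations for the embedding $(\zeta,\psi)$ are thus $\theta_i'P=0$, where
$$
\theta_i'=\theta_i+b_i\ad_\psi=\sum_j(a_{ij}+b_iH_j)\ad_{\zeta_j}.
$$
The substitution $a_{ij}\mapsto a_{ij}+b_iH_j$, $b\mapsto b$, is an automorphism of the $R$-algebra $R[a,b]$ that takes $\theta_i$ to $\theta'_i$. It induces a bijection of $\D^k_x[a,b]=\D_x^k\otimes_RR[a,b]$. This bijection maps the solutions of the first system onto those of the second, and it maps $\M[a,b]$ onto itself for each $R$-submodule $\M$. Hence both systems have the same smallest $\M$. \qed

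\subsection{Proof of Theorem~\ref{thmN}~(ii)}
The coefficients of an admissible $P$ are combinations of values $P(a)$ with $x\in Z_{\pi_a}$, which gives one inclusion.

For the other one, take $\Lk$ in $\N_{X,\pi}$, where $x\in Z_\pi$, and write it as in \eqref{residue}. By (i) we may use the coordinates in \eqref{adapted} as our embedding. Write $\pi_a=a'z+a''w$, let $\tilde a'$ be the adjugate of the square matrix $a'$, and put
\begin{equation}\label{fields}
V_l(a)=\det(a')\frac{\partial}{\partial w_l}-\sum_j(\tilde a'a'')_{jl}\frac{\partial}{\partial z_j}.
\end{equation}
These vector fields annihilate $\pi_a$. The product $V(a)^M$ has order at most $M_l$ in $\partial/\partial w_l$, so it takes $\I$ into $\J_Z$. It follows that
$$
P(a)\phi=\frac1{M!}V(a)^M(g\Phi)\big|_{w=0}
$$
is admissible. Its value for $a'=I$, $a''=0$, is $\Lk$, so $\Lk$ is in $\N_X$. \qed

\subsection{Proof of Theorem~\ref{thmN}~(iii)}
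Let $T=\C^{n\times N}$ and let $\G$ be the pullback of $\D^k$ to $Z\times T$; it is flat over $T$. The $\theta_i$ define an exact sequence of coherent sheaves
\begin{equation}\label{seq}
0\to\K\to\G\stackrel{\theta}{\to}\G^n\to\mathcal C\to0 .
\end{equation}
By Frisch's theorem, \cite{Fr}, the set where $\mathcal C$ is not flat over $T$ is analytic, and its image in $T$ is meager. Hence the $a$ such that $\mathcal C$ is not flat at $(x,a)$ form a proper analytic subset of $T$. Let $E$ be its union with the proper algebraic set of all $a$ whose kernel contains a nonzero vector in the tangent cone of $Z$ at $x$.

Fix $a^0\notin E$. Then $\pi_{a^0}|_Z$ is finite at $x$, so $\N_{X,\pi_{a^0}}$ is, near $x$, the kernel of the restriction of $\theta$ to $Z\times\{a^0\}$. By flatness \eqref{seq} remains exact at $x$ after this restriction. Thus each germ in $\N_{X,\pi_{a^0}}$ at $x$ is the restriction of a germ in $\K$.

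The local ring of $Z\times T$ at $(x,a^0)$ is flat over $\Ok_{Z,x}[a]$, since it has the same completion as the corresponding localization of $\Ok_{Z,x}[a]$. Therefore $\K_{(x,a^0)}$ is generated by admissible polynomials. We conclude that $\N_{X,\pi_{a^0}}\subset\N_X$ at $x$, and by coherence near $x$.

Finally, $\N_X$ is generated near $x$ by the coefficients of finitely many admissible polynomials, and hence by finitely many of their values on the given Zariski dense set. \qed

\begin{remark}
If $x\in Z_{reg}$ and $\Ok_{X,x}$ is Cohen-Macaulay, then the module in Lemma~\ref{local} is free. The germs with $|\phi|_X(x)=0$ then form the intersection of all minimal reductions of the maximal ideal, which is known as its core. Our definition of $\N_X$ is dual to the description of the core by generic elements due to Corso, Polini and Ulrich, \cite{CPU}. The substitution in the proof of (i) is familiar from generic linkage, \cite{HU}.
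\end{remark}

\subsection{Minimality of the norm}
The norm \eqref{norm} has the following two properties.

\smallskip\noindent
(a) It is invariant, up to local equivalence, under biholomorphisms between open subsets.

\noindent
(b) If $X,X'\subset\U$ have the same reduction and $g\J\subset\J'$, then $|g\phi|_{X'}\lesssim|\phi|_X$.

\smallskip\noindent
Indeed, (a) is Theorem~\ref{thmN}~(i), and if $P$ is admissible on $X'$, then $\phi\mapsto P(a)(g\phi)$ is admissible on $X$.

By a \emph{jet norm} we mean a pointwise seminorm $\|\phi\|(x)$ that locally, for some $r$, is a continuous function of $x$ and the $r$-jet of $\Phi$ at $x$, and that vanishes on an open set only if $\phi$ does. The next result gives a precise meaning to a comment in the introduction of \cite{A2}. It requires no Cohen-Macaulay assumption.

\begin{prop}\label{minimal}
Assume that each $X$ of pure dimension with smooth reduction is given a jet norm $\|\cdot\|_X$ so that (a) and (b) hold. Then $|\phi|_X\lesssim\|\phi\|_X$.
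\end{prop}

\begin{proof}
Take coordinates as in \eqref{adapted} and let $X'\subset\C^N$ be defined by $\I$. Let $K_x$ be the space of germs $\Phi$ with $\|\Phi\|_{X'}(x)=0$. The space $K_0$ contains a power of the maximal ideal, and by (a) it is invariant under dilations of each coordinate. Hence it contains every monomial that occurs in one of its elements. It is also invariant under $z_j\mapsto z_j+cw_l$, and therefore under $w_l\partial/\partial z_j$.

Suppose that $K_0$ contains $z^\beta w^m$, where
\begin{equation}\label{range}
m\le M,\quad|\beta|\le|M-m|.
\end{equation}
Applying $|\beta|$ such derivations we find that $K_0$ contains some $w^{m'}$ with $m'\le M$. By translation in $z$, then $\|w^{m'}\|_{X'}$ vanishes identically, which is impossible. Thus the derivatives $\partial_z^\beta\partial_w^m\Phi(x)$ in the range \eqref{range} vanish for $\Phi$ in $K_x$. After translation, $\|\cdot\|_{X'}(x)$ is a continuous family of norms on the finite-dimensional space $\Ok_0/K_0$. These derivatives are therefore $\lesssim\|\Phi\|_{X'}$.

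Let $g_i$ generate the ideal of all $g$ with $g\J\subset\I$. We apply Theorem~\ref{thmN}~(iii) with matrices such that $\det a'\ne0$, and Lemma~\ref{local} in the coordinates $(\pi_a,w)$. By Leibniz' rule each element of $\N_X$ is then an $\Ok_Z$-linear combination of operators $\phi\mapsto V(a)^\gamma(g_i\Phi)$ with $\gamma\le M$, cf.~\eqref{fields}. Expanding, and summing over \eqref{range}, we get
$$
|\phi|_X\lesssim\sum_{i,m,\beta}|\partial_z^\beta\partial_w^m(g_i\Phi)|\lesssim\sum_i\|g_i\phi\|_{X'}\lesssim\|\phi\|_X . \qedhere
$$
\end{proof}

At singular points (a) and (b) do not suffice, since they also hold for $|\phi|+{\rm dist}(\cdot,Z_{sing})^r|\phi|_X$ for every $r>0$. There the norm is characterized by Theorem~\ref{thmN}~(iii).

\section{An example}\label{example}

One might try to define $\N_X$ as the sum of $\N_{X,\pi}$ over all finite mappings $\pi$. This gives too large a sheaf, even when $Z$ is smooth. Let $X\subset\C^3_{z,w_1,w_2}$ be defined by
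$$
\J=\langle w_1^2-z^2w_2,\ w_1w_2,\ w_2^2\rangle .
$$
Then $Z=\{w=0\}$, and the operators $1$, $\partial_{w_1}$ and $2\partial_{w_2}+z^2\partial_{w_1}^2$ are Noetherian, as are their derivatives along $Z$. For $\pi=z-b_1w_1-b_2w_2$, put $V_l=\partial_{w_l}+b_l\partial_z$. Then $1,w_1,w_2$ is a basis for $\Ok_X$ over $\Ok_Z$, with dual basis $1,\ V_1,\ V_2+z^2V_1^2/2$. Varying $b$ we find that $\N_X$ is generated by
$$
1,\quad\partial_z,\quad\partial_{w_1},\quad z^2\partial_z^2,\quad z^2\partial_z\partial_{w_1},\quad2\partial_{w_2}+z^2\partial_{w_1}^2 .
$$
On the other hand, the Noetherian operator
$$
2\partial_{w_2}+(\partial_z+z\partial_{w_1})^2=(2\partial_{w_2}+z^2\partial_{w_1}^2)+\partial_z^2+2z\partial_z\partial_{w_1}+\partial_{w_1}
$$
commutes with the finite mapping $z^2/2-w_1$. It is not in $\N_X$ at $0$, because of the term $\partial_z^2$.

\section{Spaces that do not have pure dimension}\label{mixed}

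Embedded primary components are not unique, but Ortiz, \cite{Or}, observed that there is a canonical choice. We use a version of his idea for sheaves.

For a coherent sheaf $\F$, let $\T_d\F$ be the subsheaf of germs whose support has dimension at most $d$. It is coherent, see \cite{ST}, and $\T_d\F/\T_{d-1}\F$ is zero or of pure dimension $d$. Write $\T_d=\T_d\Ok_X$ and let $Z_d$ be the support of $\T_d/\T_{d-1}$.

Let $W$ be an irreducible component of $Z_d$ and let $\J_W\subset\Ok_X$ be its radical ideal. At a generic point of $W$ the support of $\T_d$ is $W$, so $\T_d$ is annihilated there by a power of $\J_W$. By the Artin-Rees lemma, $\T_d\cap\J_W^k$ vanishes at such a point for large $k$. Let $k_W$ be the least $k$ such that the support of the coherent sheaf $\T_d\cap\J_W^k$ does not contain $W$. We define $X_d$ by
$$
\Ok_{X_d}=\F_d/\T_{d-1}\F_d,\qquad\F_d=\Ok_X\Big/\bigcap_W\J_W^{k_W}.
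$$
It is empty or of pure dimension $d$, and its reduction is $Z_d$.

\begin{lma}\label{pieces}
The subspaces $X_d$ are compatible with biholomorphisms and with restriction to open sets. The natural mapping $\Ok_X\to\bigoplus_d\Ok_{X_d}$ is injective.
\end{lma}

\begin{proof}
No choices were made, so the statement about biholomorphisms is clear. In an open subset $W$ may split into several components $W'$. A proper analytic subset of $W$ is nowhere dense, and $\J_{W'}=\J_W$ at generic points of $W'$, so $k_{W'}=k_W$. Thus $\F_d$ can change only on a set of dimension less than $d$, and this does not affect $X_d$.

Let $\phi$ be a nonzero local section whose support has dimension $d$. Then $\phi$ is in $\T_d$, and each $d$-dimensional component of its support lies in some $W\subset Z_d$. At a generic point of this component we have $\Ok_{X_d}=\Ok_X/\J_W^{k_W}$ and $\T_d\cap\J_W^{k_W}=0$. Hence $\phi$ is nonzero in $\Ok_{X_d}$.
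\end{proof}

In particular, $X_n=X$ if $X$ has pure dimension $n$, so \eqref{norm2} is consistent with \eqref{norm}.

\begin{proof}[Proof of Theorem~\ref{main}]
Part (i) is contained in Theorem~\ref{thmN}. Two sets of generators of a coherent sheaf give locally equivalent norms, so the invariance in (ii) follows from (i) and Lemma~\ref{pieces}.

Assume that $|\phi|_X=0$ in an open set. A finitely generated torsion free module embeds in a free one. By Lemma~\ref{local} and Theorem~\ref{thmN}~(ii), the restriction of $\phi$ to $X_d$ therefore vanishes over $(Z_d)_{reg}$. Since $X_d$ has pure dimension it vanishes identically, and so $\phi=0$ by Lemma~\ref{pieces}.

If $X$ is reduced, then all $k_W=1$ and $X_d=Z_d$. In this case $\N_{X_d}$ is contained in $\D^0$ and contains the constant admissible polynomial $1$, so it is generated by $1$.
\end{proof}

The function $|\phi|_X^2$ is smooth if $X$ has pure dimension, and upper semicontinuous in general. If there is an embedded component, then no pointwise norm can be continuous, since some nonzero local section vanishes on a dense open set.

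\section{Uniform limits of holomorphic functions}\label{limits}

Assume for the moment that $X$ has pure dimension $n$, and let $0\in Z$. By Theorem~\ref{thmN}~(iii) there are linear coordinates $(z,w)$ such that $\pi=z$ is finite on $Z$ at $0$ and $\N_{X,\pi}\subset\N_X$. By finiteness there are a polydisc $\V=\Omega\times\Omega'$ and Weierstrass polynomials
\begin{equation}\label{weier}
Q_l(z,w_l)\in\J,\quad l=1,\ldots,N-n,
\end{equation}
whose common zeros $w$ stay in a compact subset of $\Omega'$ for $z\in\Omega$. Thus $\pi\colon Z\cap\V\to\Omega$ is a branched covering. If $\xi$ is holomorphic on the part of $Z\cap\V$ above an open set $\Omega_1\subset\Omega$, then its sum over the sheets, $\tr\xi$, is holomorphic in $\Omega_1$, and $|\tr\xi|\le C\sup|\xi|$.

\begin{lma}\label{recon}
After shrinking $\Omega$ there are $h\in\Ok(\Omega)$, $h\not\equiv0$, and finitely many $e_i\in\Ok(\V)$ and sections $\Lk_i$ of $\N_{X,\pi}$, such that
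\begin{equation}\label{formula}
h(z)\phi=\sum_ie_i\,\tr(\Lk_i\phi)(z)\quad\text{in }\Ok_X
\end{equation}
for each open $\Omega_1\subset\Omega$ and each holomorphic $\phi$ on $X\cap(\Omega_1\times\Omega')$.
\end{lma}

\begin{proof}
The operators in $\N_{X,\pi}$ are $\Ok_\Omega$-linear, so we have a morphism of coherent $\Ok_\Omega$-modules
$$
\pi_*\Ok_X\otimes\pi_*\N_{X,\pi}\to\mathcal End(\pi_*\Ok_X),\qquad e\otimes\Lk\mapsto e\cdot(\tr\circ\Lk).
$$
At a generic point of $\Omega$ the covering is unbranched and $\pi_*\Ok_X$ is free. There $\tr\circ\Lk$ runs through the dual of $\pi_*\Ok_X$, by Lemma~\ref{local}, so the morphism is surjective. Its cokernel is therefore annihilated at $0$ by some germ $h\neq0$. Hence $h$ times the identity is in the image, which is \eqref{formula}. In view of \eqref{weier} the $e_i$ can be taken to be polynomials in $w$.
\end{proof}

Now let $X$ be arbitrary and $x\in Z$. We apply the lemma to each $X_d$ that contains $x$ and get functions $h_d$. The zero set of $h_d$ in $Z_d$ has dimension less than $d$, so $h_d$ is not a zero divisor in $\Ok_{X_d}$. By Lemma~\ref{pieces} the morphism
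\begin{equation}\label{inj}
\Ok_X\to\bigoplus_d\Ok_{X_d},\qquad\phi\mapsto(h_d\phi)_d,
\end{equation}
is thus injective in a neighborhood of $x$.

\begin{proof}[Proof of Theorem~\ref{complete}]
By Cauchy's estimates, convergence in the canonical topology implies locally uniform convergence with respect to $|\cdot|_X$. It is therefore enough to prove the last statement, and it is local.

Fix $x$ and $d$, and let $\Lk_i$ be the operators in Lemma~\ref{recon} for $X_d$. The holomorphic functions $\Lk_i\phi_j$ form a Cauchy sequence in $L^p_{loc}(Z_d\setminus A_d)$. By the sub-mean value inequality they converge locally uniformly there. Thus $\tr(\Lk_i\phi_j)$ converges locally uniformly outside the nowhere dense analytic set $\pi(A_d\cap\V)$, and by the maximum principle in all of $\Omega$. By \eqref{formula} the functions $h_d\phi_j$ on $X_d$ have locally uniformly convergent representatives. Since \eqref{inj} induces a closed topological embedding, $\phi_j$ converges near $x$.
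\end{proof}

\section{Growth of extensions}

Let $D$, $s$ and $\phi$ be as in Theorem~\ref{growth}. We say that a smooth form in $D$, constructed from these data, is \emph{$l$-tempered} if its derivatives of order at most $l$ are bounded by $C\delta^{-s-\kappa}$. Here $\kappa\ge0$ must be independent of $D,s,\phi$, and $C$ must be independent of $D,\phi$.

For $e\ge1$ and small $c>0$ there is a partition of unity in $D$ subordinate to balls $B(y,c\delta(y)^e)$ with bounded overlap, whose derivatives of order $r$ are bounded by $C_r\delta^{-er}$, see \cite[Section~1.4]{Ho2}. The constants are uniform for $D\subset K$.

\begin{lma}\label{division}
Let $f$ be a holomorphic matrix in an open set $\V$ and let $K'\subset\V$ be compact. For each $l$ there is an $l'$ such that the following holds. If $G$ is $l'$-tempered, vanishes outside $K'$, and belongs locally in $D\cap\V$ to $f\E$, then $G=fH$ for an $l$-tempered $H$ that vanishes outside a compact subset of $\V$.
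\end{lma}

\begin{proof}
Let $\chi_\nu$ be a partition of unity as above with $e=1$. Let $\tilde\chi_\nu$ be cutoff functions with the same kind of bounds and overlap that are $1$ on the support of $\chi_\nu$. Fix a cutoff function $\tau$ with compact support $K''\subset\V$ that is $1$ on $K'$.

Each $\chi_\nu G$ belongs to the closed subspace $f\E(\V)$. By the open mapping theorem, $\chi_\nu G=fH_\nu$ with $\|H_\nu\|_{C^l(K'')}\le C\|\chi_\nu G\|_{C^{l'}}$, where $C$ and $l'$ depend only on $f$, $K''$ and $l$. Now take $H=\tau\sum\tilde\chi_\nu H_\nu$.
\end{proof}

\begin{lma}\label{smoothext}
For each $l$ there is an $l$-tempered function $G$ such that $G-\Phi_0$ is in $\J\E$ for every local holomorphic representative $\Phi_0$ of $\phi$.
\end{lma}

\begin{proof}
We use a fixed finite partition of unity on $K$. It is then enough to find $G$ with $G-\tau\Phi_0$ in $\J\E$, where $\tau$ is a cutoff function with support in a small neighborhood of a point $x\in Z$.

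Fix $d$ with $x\in Z_d$ and apply Section~\ref{limits} to $X_d$. Let $e\ge1$ bound the degrees of the polynomials \eqref{weier}. Let $y=(z_0,w_0)\in D$ be close to the support of $\tau$. Each root of one of these polynomials above $z$ lies within $C|z-z_0|^{1/e}$ of a root above $z_0$. For small $\rho$ the part of $Z_d\cap\V$ above $\pi(B(y,\rho))$ is therefore covered by a bounded number of balls of radius $C\rho^{1/e}$. Its connected components thus have diameter at most $C'\rho^{1/e}$.

Take $\rho=2c\delta(y)^e$ with $c$ small. Then the components that meet $B(y,\rho)$ lie in $B(y,\delta(y)/2)$. Apply \eqref{formula} to the function that equals $\phi$ on these components and $0$ on the others. We get a holomorphic function $\Phi_y$ in $B(y,\rho)$ that represents $h_d\phi$ on $X_d$ and satisfies $|\Phi_y|\le C\delta(y)^{-s}$.

We patch the $\Phi_y$ by a partition of unity subordinate to the balls $B(y,c\delta(y)^e)$ and multiply by $\tau$. By Cauchy's estimates the resulting function $G_d$ is $l'$-tempered for every $l'$. Moreover, $G_d-\tau h_d\Phi_0$ is in $\J_d\E$, where $\J_d$ is the ideal of $X_d$ in $\U$.

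Let $f_d$ be a row of generators of $\J_d$ near $x$. The tuple $(G_d)_d$ belongs locally to the image of the holomorphic matrix $(G,(B_d)_d)\mapsto(h_dG+f_dB_d)_d$. Lemma~\ref{division} gives an $l$-tempered $G$ such that $h_d(G-\tau\Phi_0)$ is in $\J_d\E$ for all $d$. Since \eqref{inj} is injective and $\E$ is flat, $G-\tau\Phi_0$ is in $\J\E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{growth}]
Since $\U$ is pseudoconvex, there is an exact sequence
$$
\Ok^{r_N}\stackrel{f_N}{\to}\cdots\stackrel{f_2}{\to}\Ok^{r_1}\stackrel{f_1}{\to}\Ok\to\Ok/\J\to0
$$
in a neighborhood of $K$. By flatness it remains exact when tensored with $\E$. Let $G_0$ be the function in Lemma~\ref{smoothext} for a large $l$. Then $\dbar G_0$ is locally in the image of $f_1$. If $\dbar G_{q-1}=f_qG_q$, then $f_q\dbar G_q=0$, so $\dbar G_q$ is locally in the image of $f_{q+1}$. Provided that $l$ is large enough, $N$ applications of Lemma~\ref{division} thus give $0$-tempered $(0,q)$-forms $G_q$ with
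$$
\dbar G_{q-1}=f_qG_q,\quad q=1,\ldots,N.
$$
For a suitable $\kappa$ they all have bounded norm in $L^2(D,\delta^{2s+2\kappa})$.

By Richberg's regularization theorem, $-\log\delta$ differs from a smooth plurisubharmonic function by a uniformly bounded term. By H\"ormander's theorem, \cite[Theorem~4.4.2]{Ho1}, we can therefore successively solve
$$
\dbar u_N=G_N,\qquad\dbar u_q=G_q-f_{q+1}u_{q+1},\quad q=N-1,\ldots,1,
$$
with bounds in the same space. The right hand sides are $\dbar$-closed since two consecutive mappings $f_q$ have product zero. We take the minimal solutions for the smooth weight, which are smooth by elliptic regularity. Then $\Phi=G_0-f_1u_1$ is holomorphic. It extends $\phi$, since a holomorphic function in $\J\E$ is in $\J$. Finally, the sub-mean value inequality gives $|\Phi|\le C_s\delta^{-s-\kappa-N}$.
\end{proof}

\begin{remark}\label{loss}
Let $X=\{w(w-z^m)=0\}$ and $D=\{|z-1|^2+|w|^2<1\}$. The two branches are disjoint in $D$. Let $\phi$ be $0$ on $\{w=0\}$ and $1$ on the other one. For small $t>0$ we have $\delta\sim t$ on the disc $\{z=t,\ |w|\le\sqrt t\}$. By the Schwarz lemma any extension of $\phi$ has supremum at least $t^{1/2-m}$ on this disc. Hence $\kappa\ge m-1/2$, although $X$ is reduced.
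\end{remark}

\section{Proof of Theorem~\ref{smooth}}

We need the following consequence of the composite function theorem of Bierstone and Milman.

\begin{lma}\label{composite}
Let $\rho\colon Y\to Y'$ be a mapping of real analytic manifolds that is real analytic, and let $S\subset\subset Y$ be a semianalytic set such that $\rho(S)$ is semianalytic. Assume that $F_j\in C^\infty(Y')$, that $g_j\to g$ in $C^\infty(Y)$, and that $F_j\circ\rho=g_j$ on $S$. Then there is an $F\in C^\infty(Y')$ such that $F\circ\rho=g$ on $S$.
\end{lma}

\begin{proof}
Closures of semianalytic sets are semianalytic. By the uniformization theorem, \cite[Theorem~0.1]{BM2}, $\overline S$ is the image of a compact real analytic manifold $Y''$ under a real analytic mapping $u$. The proper mapping $\rho\circ u$ has the semianalytic image $\overline{\rho(S)}$. By \cite{BM1}, the pullback of smooth functions under a proper real analytic mapping with Nash subanalytic, in particular semianalytic, image has closed range. Since $F_j\circ\rho\circ u=g_j\circ u\to g\circ u$ in $C^\infty(Y'')$, the lemma follows.
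\end{proof}

Recall from \cite{AL1} that $\E_X^{0,q}=\E_\U^{0,q}/\K_X$, where $\K_X$ consists of the $\Phi$ such that $\Phi\wedge\mu=0$ for all Coleff-Herrera currents $\mu$ on $Z$ that are annihilated by $\J$. In particular $\K_Z$ consists of the forms whose pullback to $Z_{reg}$ vanishes. Holomorphic differential operators act on the coefficients of a form, and in this way the sections of $\N_X$ induce mappings $\E^{0,q}_X\to\E^{0,q}_Z$, see \cite[Section~4]{A1}. The necessity in Theorem~\ref{smooth} is then clear.

The sufficiency is a local statement. Choose $\pi=z$ and $\V$ as in Section~\ref{limits}. Let $L=(L_1,\ldots,L_m)$ be differential operators in $\V$ that contain only derivatives with respect to $w$ and induce generators of $\N_{X,\pi}\subset\N_X$. We claim that
\begin{equation}\label{kernel}
\Phi\in\K_X\quad\text{if and only if}\quad L_i\Phi\in\K_Z,\ \ i=1,\ldots,m.
\end{equation}
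Both conditions can be checked on $Z_\pi$, the first one by the standard extension property of Coleff-Herrera currents and the second one by continuity. In coordinates as in \eqref{adapted} the currents in question are $g\,dz\wedge\dbar(dw/w^{M+{\bf 1}})$ with $g\J\subset\I$. A form $\Phi$ annihilates all of them if and only if all $\partial_w^M(g\Phi)$ have zero pullback to $Z$. Thus \eqref{kernel} follows from Lemma~\ref{local}.

By \eqref{kernel}, $L$ induces a continuous injection of Fr\'echet spaces
\begin{equation}\label{Lmap}
\E^{0,q}(\V)/\K_X(\V)\to\big(\E^{0,q}(\V)/\K_Z(\V)\big)^m .
\end{equation}
Convergent sequences in these quotients have convergent representatives. In view of the open mapping theorem, Theorem~\ref{smooth} is therefore a consequence of the next proposition.

\begin{prop}
The mapping \eqref{Lmap} has closed range.
\end{prop}

\begin{proof}
Let $\Phi_j$ be smooth $(0,q)$-forms, and let $G_j\to G$ be $m$-tuples of smooth forms such that $L\Phi_j=G_j$ modulo $\K_Z$. We must solve $L\Phi=G$ modulo $\K_Z$. By \eqref{kernel} two local solutions differ by a section of the $\E$-module $\K_X$, so local solutions can be patched. We may thus work near a given point of $Z$, which we take as origin, with a polydisc $\Omega\times\Omega'$ and polynomials as in \eqref{weier}. By Weierstrass division we may assume that the coefficients of $L$, and a tuple $f$ of generators of $\J_Z$ that includes the $Q_l$, are polynomials in $w$ with coefficients in $\Ok(\Omega)$.

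Let $e_1,\ldots,e_\nu$ be the $(0,q)$-forms $w^\alpha\bar w^\beta d\bar\zeta_I$ with $\alpha_l,\beta_l<\deg Q_l$, where $\zeta=(z,w)$. We apply Malgrange's preparation theorem, \cite[Ch.~V]{Ma}, at the finitely many common zeros of the $Q_l$ above each point of $\Omega$, and then use a partition of unity in $z$. This shows that, modulo the $Q_l$ and $\bar Q_l$, and hence modulo $\K_X$,
$$
\Phi_j=\sum_ku_{jk}(z)e_k,\qquad u_{jk}\in\E(\Omega).
$$
Since $L$ commutes with functions of $z$, we get
\begin{equation}\label{linear}
G_j=\sum_ku_{jk}(z)Le_k\quad\text{modulo }\K_Z .
\end{equation}

We turn \eqref{linear} into a composition by the standard device of adding linear variables. Let $Y=\Omega\times\Omega'\times(\C^N)^q\times\C^m$. For an $m$-tuple $H$ of $(0,q)$-forms, define the function
$$
\langle H\rangle(\zeta,v,t)=\sum_it_iH_i(\zeta)(\bar v_1,\ldots,\bar v_q)
$$
on $Y$. Fix a small $r>0$ and let $S\subset\subset Y$ be the set where
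$$
|z|<r,\quad|v|<1,\quad|t|<1,\quad f(\zeta)=0,\quad{\rm rank}\,df(\zeta)=N-n,\quad df(\zeta)v_1=\cdots=df(\zeta)v_q=0 .
$$
The last three conditions say that $\zeta\in Z_{reg}$ and that the $v_i$ are tangent to $Z$. Hence $\langle H\rangle=0$ on $S$ if and only if the entries of $H$ are in $\K_Z$ where $|z|<r$. Let
$$
\rho=\big(z,\langle Le_1\rangle,\ldots,\langle Le_\nu\rangle\big)\colon Y\to\Omega\times\C^\nu_y .
$$
The graph of $\rho$ over $S$ is defined by equations and inequalities that are real analytic in $z$ and polynomial in all the other real variables. By \L ojasiewicz's version of the Tarski-Seidenberg theorem, \cite[Theorem~2.2]{BM2}, this class of sets is preserved when polynomial variables are projected away. Thus $\rho(S)$ is semianalytic.

Put $F_j(z,y)=\sum_ku_{jk}(z)y_k$. Then \eqref{linear} gives $F_j\circ\rho=\langle G_j\rangle$ on $S$. By Lemma~\ref{composite} there is a smooth $F$ with $F\circ\rho=\langle G\rangle$ on $S$. Replace $t$ by $\lambda t$, where $\lambda\in\C$, $|\lambda|<1$, and apply $\partial/\partial\lambda$ at $\lambda=0$. We obtain
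$$
\langle G\rangle=\sum_k\frac{\partial F}{\partial y_k}(z,0)\langle Le_k\rangle\quad\text{on }S .
$$
Hence $\Phi=\sum_k(\partial F/\partial y_k)(z,0)\,e_k$ solves $L\Phi=G$ modulo $\K_Z$ where $|z|<r$.
\end{proof}

\end{document}
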